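\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\s}{{\bm s}}
\newcommand{\Es}{\mathscr E_{\s}}
\newcommand{\daha}{\ddot{\mathbb H}_\ell}
\newcommand{\scrF}{\mathscr F}
\newcommand{\Sc}{\mathscr S}
\newcommand{\Ac}{\mathscr A}
\newcommand{\hS}{\widehat{\mathscr S}}
\newcommand{\hA}{\widehat{\mathscr A}}
\newcommand{\hH}{\widehat{\mathbf H}}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
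\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sk}{\mathsf k}
\newcommand{\sx}{\mathsf x}
\newcommand{\by}{{\bm y}}
\newcommand{\lb}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Toroidal Schur-Weyl duality at all levels]{Schur-Weyl duality for quantum toroidal superalgebras at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for generic parameters, exactly when the Schur-Weyl functor from modules over the double affine Hecke algebra of $\mathfrak{gl}_\ell$ to level $\ell$ modules over quantum toroidal $\mathfrak{gl}_{m|n}$ is an equivalence. This happens for every $\ell$ if $mn\ne0$, and precisely for $\ell\le m+n-2$ if $mn=0$. The functor is fully faithful in all cases.

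\medskip\noindent
{\bf Keywords:} Schur-Weyl duality, double affine Hecke algebra, quantum toroidal superalgebra, Morita equivalence
\end{abstract}

\maketitle

\section{Introduction}

Varagnolo and Vasserot \cite{VV96} linked double affine Hecke algebras to quantum toroidal algebras by a Schur-Weyl functor. Lu \cite{Lu21} extended it to the quantum toroidal superalgebras of type $\mathfrak{gl}_{m|n}$, $m\neq n$, defined in \cite{BM19}. This functor $\scrF$ takes modules over the double affine Hecke algebra of $\mathfrak{gl}_\ell$ to integrable modules of level $\ell$, and Lu proved that it is an equivalence when $\ell<m+n-2$.

In this paper we find the exact range, under the same assumptions on the parameters and for all $m+n\ge3$. \emph{If $mn\ne0$, then $\scrF$ is an equivalence for every $\ell$. If $mn=0$, then $\scrF$ is always fully faithful, and it is an equivalence if and only if $\ell\le m+n-2$.} See Theorem \ref{thm:main}.

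\medskip

Equivalences of Schur-Weyl type usually come with a bound on $\ell$. For quantum superalgebras the bound is $\ell<(m+1)(n+1)$ \cite{Moo03,Mit06}. For quantum affine (super)algebras the equivalence is proved for $\ell<m+n$ in \cite{CP96,Fli18}. For the Lie superalgebra $\mathfrak{gl}_N(A)$ over an arbitrary superalgebra $A$, the bound $\ell<N$ is sharp \cite{GK25}. Analogues of Lu's theorem for affine super Yangians are given in \cite{GJU24}. The proof in \cite{Lu21}, like that in \cite{CP96}, recovers the Hecke action from tensors with pairwise distinct indices. There are no such tensors when $\ell>m+n$.

\medskip

We use the spectrum of the Cartan currents instead. First we show, by a combinatorial argument with zeros and poles, that every point of this spectrum is a collection of $\ell$ particles on the line $\Z$ which covers the affine Dynkin diagram. Then we complete the algebra at these points. On the line there is room to move all particles to distinct sites, however large $\ell$ is, and the two sides of the duality can be compared there.

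Several ideas are borrowed. The relation between quantum toroidal algebras and the diagram $A_\infty$ appears in \cite{Her09,Man13}. Producing new loop weights from poles is the idea of the Frenkel-Mukhin algorithm \cite{FM01}. Our completions follow \cite{Lus89,DFO94}. Lemma \ref{lem:quartic} adapts the description of Serre relations through shuffle algebras, see \cite{Neg23}. We also use a Morita equivalence between the double affine Hecke algebra and its spherical subalgebra. Statements of this kind are known, see e.g.\ \cite{BEG02} and \cite[Proposition 6.1]{GJV23}, and we include a proof for our parameters.

\section{Preliminaries}

Let $m\ne n$ be nonnegative integers with $\ka=m+n\ge3$, and let $\ell\ge1$. Let $\s=(s_1,\dots,s_\ka)$ have $m$ entries $1$ and $n$ entries $-1$, and extend it periodically to $\Z$. Define $\mu:\Z\to\Z$ by $\mu(0)=0$ and $\mu(i)-\mu(i-1)=s_i$. A node $i\in\Z$ is even ($|i|=0$) if $s_i=s_{i+1}$, and odd ($|i|=1$) otherwise. Congruences are modulo $\ka$ unless stated otherwise.

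As in \cite{Lu21}, the parameters $q,d\in\C^\times$ are generic, meaning that $q_1=dq^{-1}$ and $q^2$ are multiplicatively independent. Then so are
\[
t=q^2\qquad\text{and}\qquad\zeta=q_1^{n-m}.
\]

\subsection{Double affine Hecke algebras}
Let $\daha$ be the double affine Hecke algebra with parameters $q,\zeta$ and generators $T_i,X_j^{\pm1},Y_j^{\pm1}$, in the conventions of \cite[Section 2.1]{Lu21}. The $T_i$, $1\le i<\ell$, generate the finite Hecke algebra $\mathbb H_\ell$. Put $Q=X_1T_1\cdots T_{\ell-1}$. For $r\in\Z$ put $y_r=Q^{r-1}Y_1^{-1}Q^{1-r}$ and, if $\ell>1$, $T_r=Q^{r-1}T_1Q^{1-r}$. Then $y_r=Y_r^{-1}$ for $1\le r\le\ell$, and
\[
y_{r+\ell}=\zeta^{-1}y_r,\qquad T_{r+\ell}=T_r,\qquad (T_r+1)(T_r-t)=0,\qquad T_ry_rT_r=ty_{r+1}.
\]
Moreover, $T_r$ commutes with $y_{r'}$ unless $r'\equiv r,r+1 \pmod\ell$. The algebra $\daha$ is generated by $Q^{\pm1}$, the $T_r$, and $\cO=\C[y_1^{\pm1},\dots,y_\ell^{\pm1}]$.

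The extended affine symmetric group $\widehat\fS_\ell$, with simple reflections $\sigma_r$, permutes the $y_r$, $r\in\Z$, and acts faithfully on $\cO$. The following facts are standard \cite{Che05,Lus89}.
\begin{itemize}
\item[(H1)] The Bruhat order gives a filtration of $\daha$ by $\cO$-bimodules. Its subquotient at $w\in\widehat\fS_\ell$ is $\cO$ with one of the two actions twisted by $w$.
\item[(H2)] The element $\phi_r=T_r(y_r-y_{r+1})+(t-1)y_{r+1}$ satisfies $\phi_rf=\sigma_r(f)\phi_r$ for $f\in\cO$, and $\phi_r^2=(ty_r-y_{r+1})(ty_{r+1}-y_r)$.
\item[(H3)] For a composition $\la$ of $\ell$, let $\mathbb H_\la\subset\mathbb H_\ell$ be the parabolic subalgebra, $\dot{\mathbb H}_\la=\mathbb H_\la\cO$, and $\Lambda_\la=\cO^{\fS_\la}$. Then $\Lambda_\la$ is central in $\dot{\mathbb H}_\la$. If $\omega$ is the idempotent of a one-dimensional character of $\mathbb H_\la$, then $\omega\dot{\mathbb H}_\la\omega=\Lambda_\la\omega\cong\Lambda_\la$.
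\end{itemize}

\subsection{Quantum toroidal superalgebras}
Let $\Es$ be the quantum toroidal superalgebra of \cite{BM19}, see also \cite[Definition 2.10]{Lu21}. Its central element $C$ acts by $1$ on all our modules, so we set $C=1$. The generators are the coefficients of currents $E_i(z)$, $F_i(z)$, $K_i^\pm(z)$, $i\in\Z/\ka\Z$, where
\[
K_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}\Big).
\]
For $i\in\Z$, let $\se_i(z),\sff_i(z),\sk_i^\pm(z)$ be these currents evaluated at $q_1^{-\mu(i)}z$. Thus $\se_{i+\ka}(z)=\se_i(\zeta z)$, and likewise for $\sff$ and $\sk^\pm$.

A \emph{loop weight} is a character $\chi$ of the commutative algebra $\widetilde\Gamma=\C[K_i^{\pm1},H_{i,r}]$ on free generators. It is determined by the series $\chi_i^\pm(z)=\chi(\sk_i^\pm(z))$, and loop weights form a group under multiplication of these series. If $\chi_i^\pm$ are the expansions in $z^{\mp1}$ of one rational function, we denote that function by $\chi_i$.

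Put $\psi_s(x)=(q^s-q^{-s}x)/(1-x)$. For $j\in\Z$ and $a\in\C^\times$, define the loop weight $\sx_{j,a}$ by
\[
(\sx_{j,a})_j=\psi_{s_j}(a/z),\qquad(\sx_{j,a})_{j-1}=\psi_{-s_j}(a/z),\qquad(\sx_{j,a})_i=1\quad(i\not\equiv j-1,j).
\]
Then $\sx_{j+\ka,a}=\sx_{j,\zeta a}$. Put $\alpha_{j,a}=\sx_{j,a}\sx_{j+1,a}^{-1}$. We use the same notation when $a$ is a variable or a unit of a commutative ring.

Let $\Phi_i(z)=(\sk_i^+(z)-\sk_i^-(z))/(q-q^{-1})$ and $\delta(x)=\sum_{r\in\Z}x^r$. The currents $\sk_i^\pm$ commute with each other, and
\begin{gather}
\sk_i^\pm(z)\se_j(w)=(\alpha_{j,w})_i^\pm(z)\,\se_j(w)\sk_i^\pm(z),\label{eq:ke}\\
[\se_i(z),\sff_i(w)]=\delta(z/w)\Phi_i(z),\qquad[\se_i(z),\sff_j(w)]=0\quad(i\not\equiv j),\label{eq:ef}\\
\se_i(z)\se_j(w)\doteq(-1)^{|i||j|}(\alpha_{j,w})_i(z)\,\se_j(w)\se_i(z).\label{eq:ee}
\end{gather}
Here $\doteq$ means equality after the denominator is cleared. In particular,
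\begin{equation}\label{eq:adj}
(z-w)\se_i(z)\se_{i+1}(w)=\pm q^{-s_{i+1}}(z-t^{s_{i+1}}w)\se_{i+1}(w)\se_i(z).
\end{equation}
The function $(\alpha_{i,w})_i(z)$ equals $(t^{s_i}z-w)/(z-t^{s_i}w)$ for even $i$, and $1$ for odd $i$. The currents $\sff_j$ satisfy \eqref{eq:ke} and \eqref{eq:ee} with $\alpha_{j,w}^{-1}$ in place of $\alpha_{j,w}$.

The remaining relations are the Serre relations. With $B_k=\se_i(z_k)$, they read
\begin{align}
&\Sym_{z_1,z_2}\big(B_1B_2\se_{i\pm1}(u)-(q+q^{-1})B_1\se_{i\pm1}(u)B_2+\se_{i\pm1}(u)B_1B_2\big)=0&&(i\text{ even}),\label{eq:S3}\\
&\Sym_{z_1,z_2}\lb{B_1,\lb{\se_{i+1}(w),\lb{B_2,\se_{i-1}(u)}}}=0&&(i\text{ odd}),\label{eq:S4}
\end{align}
and similarly for $\sff$. Here $\lb{x,y}=xy-c\,yx$, where $c$ is a signed power of $q$ determined by the weights. If $mn=2$, relation \eqref{eq:S4} is not imposed. It is replaced by a quintic relation which involves all three nodes and is symmetrized in the variables of each node.

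\subsection{Basics about Cartan currents and weights}
For $r\ne0$ there are unique linear combinations $p_{j,r}$, $j\in\Z$, of the $H_{i,r}$ such that $p_{j+\ka,r}=\zeta^{-r}p_{j,r}$ and
\[
\sk_i^\pm(z)=K_i^{\pm1}\exp\sum_{\pm r>0}\frac{z^{-r}}{|r|}\Big((1-t^{-s_ir})p_{i,r}+(1-t^{s_{i+1}r})p_{i+1,r}\Big).
\]
Indeed, the determinant of this cyclic linear system is a nonzero multiple of $t^{(m-n)r}-\zeta^r$. By uniqueness,
\begin{equation}\label{eq:p}
\sx_{j,a}(p_{j,r})=a^r,\qquad\sx_{j,a}(p_{j',r})=0\quad(j'\not\equiv j).
\end{equation}
Fix a set $R$ of representatives of $\C^\times/\zeta^\Z$ such that $tR=R$. By \eqref{eq:p}, the loop weights $\sx_{j,a}$, $(j,a)\in\Z\times R$, are multiplicatively independent.

Let $\epsilon_j$, $j\in\Z/\ka\Z$, be the standard basis of $\Z^\ka$, and let $\cP_\ell\subset\Z_{\ge0}^\ka$ be the set of vectors with sum $\ell$. Put $\cl(\la)=(s_i\la_i-s_{i+1}\la_{i+1})_{i\in\Z/\ka\Z}$. The kernel of $\cl$ on $\Z^\ka$ is $\Z\s$. Since $m\ne n$, a vector $\la$ is determined by $\cl(\la)$ and its sum.

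Let $\Sc$ be the quotient of $\Es$ by all Laurent polynomials in the $K_i$ which vanish at the points $K_i=q^{\cl(\la)_i}$, $\la\in\cP_\ell$. It has orthogonal idempotents $1_\la$, $\la\in\cP_\ell$, with sum $1$. We have $\se_i(z)1_\la=1_{\la+\epsilon_i-\epsilon_{i+1}}\se_i(z)1_\la$, where $1_{\la'}=0$ for $\la'\notin\cP_\ell$, and similarly for $\sff_i$.

Let $\mathscr V$ be the vector representation of $\mathscr U_q(\mathfrak{sl}_\s)$, with basis $v_1,\dots,v_\ka$. Denote by $\mathscr C_\ell$ the category of integrable $\Es$-modules with trivial central charge and of level $\ell$, see \cite[Section 2.5]{Lu21}. Its objects are the $\Sc$-modules whose irreducible components over $\mathscr U_q(\mathfrak{sl}_\s)$ occur in $\mathscr V^{\otimes\ell}$. We disregard parity shifts: a vector of weight $\la$ is given the parity $\sum_{s_j=-1}\la_j$.

\section{Super Schur-Weyl duality}

\subsection{The Schur-Weyl functor}
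The algebra $\mathbb H_\ell$ acts on $\mathscr V^{\otimes\ell}$. On two neighbouring factors, its generator multiplies $v_j\otimes v_j$ by $s_jq^{1+s_j}$ and sends $v_i\otimes v_j$ to $\pm q\,v_j\otimes v_i$ if $i<j$.

\begin{thm}[{\cite{VV96}, \cite[Theorem 3.3]{Lu21}}]\label{thm:Lu}
Let $\ka\ge4$. The assignment $\scrF(M)=M\otimes_{\mathbb H_\ell}\mathscr V^{\otimes\ell}$, with the action of currents given in \cite[Section 4]{Lu21}, is a functor from right $\daha$-modules to $\mathscr C_\ell$. It is an equivalence if $\ell<\ka-2$.
\end{thm}

We use only the first assertion, which extends as follows.

\begin{lem}
The same formulas define a functor $\scrF$ to $\mathscr C_\ell$ when $\ka=3$.
\end{lem}
\begin{proof}
The argument of \cite[Sections 4.1--4.3]{Lu21} verifies, also for $\ka=3$, every relation which omits a node. It also shows that the zero modes act as in a tensor product of evaluation vector representations with parameters $X_1,\dots,X_\ell$. So the zero modes satisfy the Drinfeld-Jimbo relations.

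Only the quintic relations for $mn=2$ remain, and their constant terms are Drinfeld-Jimbo relations. We conclude as in \cite[Section 10.4]{Nak01}. By \eqref{eq:ke} and \eqref{eq:p}, the element $h=(1-\zeta^r)^{-1}(p_{i-\ka+1,r}+\dots+p_{i,r})$ satisfies $[h,\se_i(z)]=z^r\se_i(z)$ and commutes with $\se_j$ for $j\not\equiv i$. The same holds for $\sff$ up to sign. Taking commutators, we see that the constant term of a quintic relation still vanishes after multiplication by any Laurent polynomial symmetric in the variables of each node. As the relation has this symmetry, it holds.
\end{proof}

For $\la\in\cP_\ell$, let $j_1\le\dots\le j_\ell$ be the sequence in which each $j\in\{1,\dots,\ka\}$ occurs $\la_j$ times, and put $v_\la=v_{j_1}\otimes\dots\otimes v_{j_\ell}$. Let $\omega_\la\in\mathbb H_\la$ be the idempotent of the character by which $\mathbb H_\la$ acts on $v_\la$. Then
\[
\mathscr T:=\scrF(\daha)\cong\bigoplus_{\la\in\cP_\ell}\daha\omega_\la,\qquad w\otimes v_\la\mapsto w\omega_\la,
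\]
is a finitely generated projective left $\daha$-module, and $\scrF(M)=M\otimes_{\daha}\mathscr T$. The action of $\Es$ on $\mathscr T$ gives a homomorphism
\[
\rho:\Sc\longrightarrow\Ac:=\End_{\daha}(\mathscr T).
\]

\subsection{Super Schur-Weyl duality at all levels}

\begin{thm}\label{thm:main}
Let $m\ne n$, $\ka\ge3$ and $\ell\ge1$. Let the parameters be generic, with $\zeta=q_1^{n-m}$.
\begin{enumerate}
\item The functor $\scrF$ is fully faithful, and $\rho$ is surjective.
\item If $mn\ne0$, then $\scrF$ is an equivalence from the category of right $\daha$-modules to $\mathscr C_\ell$.
\item If $mn=0$, then $\scrF$ is such an equivalence if and only if $\ell\le\ka-2$.
\end{enumerate}
Whenever $\scrF$ is an equivalence, $\rho$ is an isomorphism.
\end{thm}

The proof occupies the next section.

\begin{rem}
The last assertion is a presentation of the double affine Schur superalgebra $\Ac$, in the spirit of \cite{DG02}. It also shows that in this range every $\Sc$-module has level $\ell$.
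\end{rem}

\begin{rem}
Part (2) has no finite or affine counterpart. For $\ell\ge(m+1)(n+1)$ the finite functor kills the Specht modules of shapes outside the $(m,n)$-hook, and the affine functor kills the corresponding evaluation modules.
\end{rem}

\section{Proof of the main result}

We reduce the theorem to two propositions. The first is proved in Section \ref{sec:spec}, and the second in Sections \ref{sec:compl}--\ref{sec:compare}.

\subsection{Explicit action of the Cartan currents}
For $w\in M$ and $i\in\Z$ we have
\begin{equation}\label{eq:action}
\sk_i^\pm(z)(w\otimes v_\la)=w\prod_{r=1}^\ell(\sx_{j_r,y_r})_i^\pm(z)\otimes v_\la .
\end{equation}
For $0<i<\ka$ this is \cite[Corollary 4.1]{Lu21}. By definition, $\sk_0^\pm(z)$ acts as $\Psi^{-1}\sk_1^\pm(z)\Psi$, where $\sk_1^\pm$ is taken for the parity sequence $(s_\ka,s_1,\dots,s_{\ka-1})$. Here $\Psi(w\otimes v_\la)=wP^{-1}\otimes v_{(\la_\ka,\la_1,\dots,\la_{\ka-1})}$ for a unit $P\in\daha$ with $Py_rP^{-1}=y_{r+\la_\ka}$, see \cite[Lemmas 2.3, 2.4 and the proof of Proposition 4.3]{Lu21}. This gives \eqref{eq:action} for $i=0$, hence for all $i$.

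Let $\Gamma$ be the image of $\widetilde\Gamma$ in $\Sc$, and let $\Lambda=\bigoplus_{\la\in\cP_\ell}\Lambda_\la\subset\Ac$. By \eqref{eq:action} and \eqref{eq:p}, the elements $\rho(p_{j,r}1_\la)$, $1\le j\le\ka$, are the power sums in the blocks of variables. So $\rho$ maps $\Gamma$ onto $\Lambda$. Let $\fN$ be the kernel of $\Gamma\to\Lambda$. The characters of $\Lambda$ are the products of $\ell$ loop weights $\sx_{j,a}$. We call such products \emph{polynomial}.

The Nullstellensatz holds for countably generated commutative $\C$-algebras. Hence $\fN$ is a nil ideal if and only if all characters of $\Gamma$ are polynomial.

\begin{prop}\label{prop:spec}
If $mn\ne0$ or $\ell\le\ka-2$, then every character of $\Gamma$ is polynomial.
\end{prop}

\begin{prop}\label{prop:iso}
We have $\daha\omega_{\ell\epsilon_1}\daha=\daha$, and $\rho$ induces an isomorphism $\Sc/\Sc\fN\Sc\to\Ac$. If $\fN$ is nil, then $\rho$ itself is an isomorphism.
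\end{prop}

\subsection{The spectrum of the Cartan currents}\label{sec:spec}
Let $Z$ be the set of characters of $\Gamma$, viewed as loop weights. We start with an observation.
\begin{itemize}
\item[$(*)$] If $\chi\in Z$, $k>0$ and $\chi\alpha_{i,a}^k\notin Z$, then $\se_i(z_1)\cdots\se_i(z_k)f=0$ for some $f\in\Gamma[z_1^{\pm1},\dots,z_k^{\pm1}]$ which does not vanish at $(\chi;a,\dots,a)$.
\end{itemize}
To see this, take an element of $\ker(\widetilde\Gamma\to\Gamma)$ not vanishing at $\chi\alpha_{i,a}^k$, and move it to the right through the currents by \eqref{eq:ke}. The same holds for $\sff_i$ and $\alpha_{i,a}^{-1}$.

\begin{lem}\label{lem:string}
Let $\chi\in Z$ and $i\in\Z$.
\begin{enumerate}
\item The series $\chi_i^\pm$ are expansions of one rational function, of degree bounded in terms of $\ell$.
\item If $\chi_i$ has a pole of order $p>0$ at $a$, then $\chi\alpha_{i,a}^k\in Z$ for all $k$ in some set of $p+1$ consecutive integers containing $0$.
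\end{enumerate}
\end{lem}
\begin{proof}
We omit the index $i$. For any $p\ge1$, put $\Theta(z,w)=\prod_{k\ne l}(z_k-w_l)(z_k-tz_l)(w_k-tw_l)$, where $1\le k,l\le p$. By \eqref{eq:ef},
\begin{equation}\label{eq:theta}
\Theta\prod_{k=1}^p\delta(z_k/w_k)\Phi(z_k)=\Theta\prod_{k=1}^p[\se(z_k),\sff(w_k)]=\sum_{S\subset\{1,\dots,p\}}\pm\,\Theta W_S .
\end{equation}
The $k$-th factor of $W_S$ is $\sff(w_k)\se(z_k)$ if $k\in S$, and $\se(z_k)\sff(w_k)$ otherwise. The factors of $\Theta$ allow us to exchange, once, any two currents with different subscripts. So $\Theta W_S$ is a polynomial times a word ending in $\prod_{k\in S}\se(z_k)$. It is also a polynomial times a word ending in $\prod_{k\notin S}\sff(w_k)$.

Let $\pi$ generate the annihilator of $\chi(\Phi(z))$ in $\C[z^{\pm1}]$. Then the annihilator of $\prod_k\chi(\Phi(z_k))$ is the ideal $J=(\pi(z_1),\dots,\pi(z_p))$.

(1) Take $p=2\ell+1$. A product of $\ell+1$ currents $\se$, or of $\ell+1$ currents $\sff$, is zero in $\Sc$. Hence \eqref{eq:theta} vanishes and $\Theta(z,z)\in J$. So we may take $\pi$ to be a polynomial with $\pi(0)\ne0$, and then $\deg\pi\le\deg\Theta$. The equality $\pi\chi^+=\pi\chi^-$ shows that $\chi^\pm$ expand a rational function with reduced denominator $\pi$, regular at $\infty$.

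(2) Otherwise there are $k_+,k_-\ge0$ with $k_++k_-<p$ such that $\chi\alpha_{i,a}^{k_++1}$ and $\chi\alpha_{i,a}^{-k_--1}$ are not in $Z$. Each $S$ satisfies $|S|>k_+$ or $p-|S|>k_-$. By $(*)$, the series \eqref{eq:theta} is killed by a Laurent polynomial over $\Gamma$ which does not vanish at $(\chi;a,\dots,a)$. Apply $\chi$ and localize at $(a,\dots,a)$. We find that $\prod_{k\ne l}(z_k-z_l)$ lies in the ideal generated by the $(z_k-a)^p$. This is false, since the coefficient of $\prod_k(z_k-a)^{p-1}$ in it is $\pm p!$.
\end{proof}

A \emph{configuration} is a finitely supported function $\nu:\Z\times R\to\Z$. Its \emph{norm} is $\sum|\nu(i,a)|$, and its $i$-th \emph{column} is $\nu(i,\cdot)$. We write $[i,a]$ for the indicator function of $(i,a)$.

For $\chi\in Z$, let $\nu_\chi(i,a)$ be the order of the pole of $\chi_i$ at $a$, with zeros counted negatively. The order of the pole of $\chi_i$ at $\zeta^ra$ is then $\nu_\chi(i+r\ka,a)$. If $\chi(1_\la)=1$, we have $\chi_i(\infty)=\chi_i(0)^{-1}=q^{\cl(\la)_i}$. Therefore
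\begin{equation}\label{eq:deg}
\sum_{r,a}\nu_\chi(i+r\ka,a)=0,\qquad\prod_{r,a}(\zeta^ra)^{\nu_\chi(i+r\ka,a)}=t^{\cl(\la)_i}.
\end{equation}
The configurations of $\sx_{j,a}$ and of $\alpha_{i,a}^{-1}$ are
\begin{align}
x_{j,a}&=[j-1,a]-[j-1,t^{s_j}a]+[j,a]-[j,t^{-s_j}a],\label{eq:x}\\
b_{i,a}&=x_{i+1,a}-x_{i,a}\notag\\
&=[i-1,t^{s_i}a]-[i-1,a]+[i,t^{-s_i}a]-[i,t^{s_{i+1}}a]+[i+1,a]-[i+1,t^{-s_{i+1}}a].\label{eq:b}
\end{align}
Looking at the leftmost column, we see that the $x_{j,a}$ are linearly independent, and so are the $b_{i,a}$.

Call a set $X$ of configurations \emph{saturated} if, whenever $\nu\in X$ and $\nu(\beta)=p>0$, we have $\nu+kb_\beta\in X$ for $p+1$ consecutive integers $k$ including $0$. By Lemma \ref{lem:string}, the set $\{\nu_\chi\mid\chi\in Z\}$ is saturated and has bounded norm. Call $\nu$ \emph{balanced} if $\sum_k\nu(i,t^ka)=0$ for all $(i,a)$.

\begin{lem}\label{lem:bal}
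For every $\chi\in Z$, the configuration $\nu_\chi$ is balanced.
\end{lem}
\begin{proof}
We first consider configurations on one coset $t^\Z a\subset R$, writing $k$ for $t^ka$. Put
\[
g_l(\nu)=\sum_{i<l}\sum_k\nu(i,k).
\]
These numbers are invariant under the shift $\tau:[i,k]\mapsto[i,k+1]$ and vanish on $\mathcal B=\bigoplus_\beta\Z b_\beta$. Define $\wt:\mathcal B\to\Z^\ka$ by $\wt(b_{i,k})=\epsilon_{i+1}-\epsilon_i$. Call a saturated set $X$ \emph{bounded} if it has bounded norm, lies in one coset of $\mathcal B$, and $\wt(\nu-\nu')$ is bounded for $\nu,\nu'\in X$.

A \emph{strip} is a pair $j<j'$ with $s_j=s_{j'}$ and $s_l=-s_j$ for $j<l<j'$. Its \emph{vertices} are the $(i,k)$ with $j\le i<j'$. Note that $j'-j\le\ka$. We claim that every element $\nu$ of a bounded saturated set $X$ satisfies
\begin{equation}\label{eq:claim}
g_{j'}\le g_j\ \text{ for all strips with }j'-j<\ka,\qquad\sum_{l\le L}g_l\le0\ \text{ for all }L.
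\end{equation}
We use induction on the bound for the norm. If $g_{j'}\le g_j$ for all strips, then all $g_l\le0$, because $g_l=0$ for $l\ll0$. So fix a strip with $g_{j'}>g_j$. Let $X_0$ be the set of elements of $X$ which differ from $\nu$ by a combination of the $b_\beta$ with $\beta$ in this strip.

\smallskip
\emph{Step 1: $X_0$ is infinite.}
Order the vertices $(i,k)$ of the strip lexicographically by $(-s_jk,i)$. By \eqref{eq:b}, the restriction of $b_{i,k}$ to the vertices after $(i,k)$ is $[\max(i-1,j),k-s_j]$, plus $[i+1,k]-[i,k-s_j]$ when $i+1<j'$. In either case its sum is $1$.

Suppose that $X_0$ is finite. Choose $\nu_0\in X_0$ such that, for every other $\nu'\in X_0$, the last nonzero coefficient of $\nu'-\nu_0$ in the basis $b_\beta$ is positive. Start with $\nu_0$ and run through the vertices in increasing order, beginning before its support. Whenever the current configuration has a value $p>0$ at the current vertex $\beta$, add $pb_\beta$. The result lies in $X_0$, because $X$ is saturated and subtracting $b_\beta$ is excluded by the choice of $\nu_0$. By induction, after $\beta$ is treated the sum of the current configuration over the later vertices is at least $g_{j'}-g_j>0$. This holds for arbitrarily late $\beta$, which contradicts finiteness.

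\smallskip
\emph{Step 2: proof of \eqref{eq:claim}.}
Take distinct $\nu_1,\nu_2,\ldots\in X_0$. They have bounded norm and are supported in a fixed finite set of columns. Passing to a subsequence, we may write
\[
\nu_p=\sum_{c=1}^e\tau^{k_{c,p}}\nu^{c},
\]
with fixed nonzero configurations $\nu^c$ and with $|k_{c,p}-k_{c',p}|\to\infty$ for $c\ne c'$.

Suppose $e\ge2$. Let $X^c$ consist of the $\nu^c+b$, $b\in\mathcal B$, such that $\nu_p+\tau^{k_{c,p}}b\in X$ for infinitely many $p$. This set contains $\nu^c$ and is saturated by the pigeonhole principle. It is bounded, with a smaller bound for the norm. By induction every $\nu^c$ satisfies \eqref{eq:claim}. So does $\nu$, as $g_l(\nu)=\sum_cg_l(\nu^c)$.

Suppose $e=1$. Then $\nu_p=\tau^{k_p}\nu_1$ with $|k_p|\to\infty$. The difference $\nu_p-\nu_1$ is a combination of the $x_{l,k}$ with $j\le l\le j'$. Let $d_l$ be the sum of the coefficients of the $x_{l,k}$, $k\in\Z$. The functional $\nu'\mapsto\sum_{i<l}\sum_kk\,\nu'(i,k)$ takes the value $-s_l\delta_{l,l'}$ on $x_{l',k}$, and the value $k_pg_l$ on $\nu_p-\nu_1$. Hence $d_l=-k_ps_lg_l$. In particular $g_l=0$ outside $[j,j']$. Since $\wt(\nu_p-\nu_1)=\sum_l d_l\epsilon_l$ is bounded, $\sum_{l=j}^{j'}s_lg_l\epsilon_l=0$.

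As $g_{j'}>g_j$, this forces $j'=j+\ka$, $g_j=-g_{j'}<0$, and $g_l=0$ for all other $l$. The sign $s_j$ then occurs once per period, so neither $j$ nor $j'$ is an end of a strip of width less than $\ka$. Thus \eqref{eq:claim} holds.

\smallskip
\emph{Step 3.}
Let $\chi\in Z$, and let $c$ now run over the cosets of $t^\Z$ in $R$. Consider the elements of $Z$ which differ from $\chi$ by a product of $\alpha_{i,a}^{\pm1}$ with $a\in c$. Their configurations, restricted to $c$, form a bounded saturated set, because $\cP_\ell$ is finite. So the numbers $g_l^c=g_l(\nu_\chi|_c)$ satisfy \eqref{eq:claim}. We must show that they vanish.

Since $\ka\ge3$, some sign $s$ occurs at least twice per period. For any such $s$, the sequence $g^c_l$ is non-increasing on $\{l\mid s_l=s\}$. It is $0$ for $l\ll0$. For $l\gg0$ we have $\sum_cg^c_l=0$ by \eqref{eq:deg}. Hence $g_l^c=0$ whenever $s_l=s$.

It remains to treat a sign which occurs only on one class $j+\ka\Z$. Put $\gamma^c_r=g^c_{j+r\ka}$. This is the sum over $c$ of column $j-1+r\ka$ of $\nu_\chi$. By \eqref{eq:claim}, the partial sums $G_r^c=\sum_{r'\le r}\gamma^c_{r'}$ are nonpositive. The first equality in \eqref{eq:deg} then gives $\sum_r\gamma_r^c=0$ for each $c$. Since $t$ and $\zeta$ are multiplicatively independent, the second equality gives
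\[
0=\sum_{c,r}r\gamma_r^c=-\sum_{c,r}G_r^c .
\]
So all $G_r^c$ vanish, and so do all $\gamma_r^c$.
\end{proof}

Fix $h:R\to\Z$ with $h(ta)=h(a)+1$. For a balanced configuration $\nu$, put $m_i(\nu)=\sum_ah(a)\nu(i,a)$ and
\[
\cl(\nu)_i=\sum_{i'\equiv i}m_{i'}(\nu),\quad N_+(\nu)=-\tfrac12\sum_{i,a}h(a)^2\nu(i,a),\quad N_-(\nu)=-\tfrac12\sum_{i,a}(h(a)+\mu(i))^2\nu(i,a).
\]
From \eqref{eq:x} we get $m_j(x_{j,a})=-m_{j-1}(x_{j,a})=s_j$, $\cl(x_{j,a})=\cl(\epsilon_j)$, $N_+(x_{j,a})=1$ and $N_-(x_{j,a})=0$. So $N_\pm(b_\beta)=0$.

\begin{lem}\label{lem:front}
Let $X$ be a saturated set of balanced configurations of bounded norm. Let $\nu\in X$ and $N_\pm=N_\pm(\nu)$.
\begin{enumerate}
\item We have $N_\pm\in\Z_{\ge0}$. For any $j,j'$ there is $\nu'\in X$ with $\cl(\nu')=\cl(N_+\epsilon_j-N_-\epsilon_{j'})$.
\item If $N_-=0$, then $\nu$ is a sum of $N_+$ configurations of the form $x_{l,a}$.
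\end{enumerate}
\end{lem}
\begin{proof}
We use induction on the bound for the norm, and may assume $\nu\ne0$. Let $i_0$ be its leftmost nonzero column. Being balanced, $\nu$ has a positive value at some $(i_0,a_{i_0})$. So $\nu+\eta_{i_0}b_{i_0,a_{i_0}}\in X$ for some sign $\eta_{i_0}$, and the leftmost nonzero column is now $i_0-1$. Repeating this, we obtain
\[
\nu^{(i)}=\nu+\sum_{l=i}^{i_0}\eta_lb_{l,a_l}\in X\qquad(i\le i_0).
\]
By \eqref{eq:b}, we have $a_{l-1}=a_l$ if $\eta_l=-1$, and $a_{l-1}=t^{s_l}a_l$ if $\eta_l=1$.

The pointwise limit $\nu^\infty$ agrees with $\nu^{(i)}$ in the columns to the right of $i$. Its norm is finite, so it is a balanced configuration. For $i\ll0$ we have
\[
0=m_i(\nu^\infty)=s_i(\eta_{i-1}-\eta_i)-s_{i+1}(\eta_i-\eta_{i+1}).
\]
Thus $\eta_{i-1}-\eta_i=cs_i$ for a constant $c$, and $\eta_{i-r\ka}-\eta_i=rc(m-n)$ for $r>0$. As $m\ne n$, we get $c=0$. So $\eta_i$ equals a fixed sign $\eta$ for $i\ll0$.

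For such $i$ put $\xi_i=\nu^{(i)}-\nu^\infty$, which is supported in columns $i-1$ and $i$. If $\eta=-1$, then $\xi_i=x_{i,a_i}$ by \eqref{eq:b}. If $\eta=1$, then
\[
\xi_i=[i-1,t^{s_i}a_i]-[i-1,a_i]+[i,a_i]-[i,t^{s_i}a_i],
\]
so that $N_+(\xi_i)=0$, $N_-(\xi_i)=1$ and $\cl(\xi_i)=-\cl(\epsilon_i)$.

Given $j,j'$, let $i\to-\infty$ through the class of $j$ if $\eta=-1$, and through the class of $j'$ if $\eta=1$. Let $X'$ be the set of configurations $\nu'$ such that $\nu'+\xi_i\in X$ for infinitely many of these $i$. This set contains $\nu^\infty$ and is saturated by the pigeonhole principle. Its bound for the norm is smaller by $4$. Since $N_\pm(\nu)=N_\pm(\nu^\infty)+N_\pm(\xi_i)$, the induction hypothesis for $\nu^\infty\in X'$ gives (1).

If $N_-=0$, then $\eta=-1$ and $N_-(\nu^\infty)=0$. So $\nu^{(i)}$ is a sum of configurations $x_{l,a}$ for $i\ll0$. Now suppose that $\nu^{(i)}$ is such a sum for some $i\le i_0$. Its leftmost nonzero column is $\eta_i([i-1,t^{s_i}a_i]-[i-1,a_i])$. By \eqref{eq:x}, we have $\eta_i=-1$, and $x_{i,a_i}$ is one of the summands. Hence $\nu^{(i+1)}=\nu^{(i)}-x_{i,a_i}+x_{i+1,a_i}$ is also such a sum. We arrive at $\nu^{(i_0+1)}=\nu$, which proves (2).
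\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spec}]
By Lemma \ref{lem:bal} and \eqref{eq:deg}, we have $\cl(\nu_\chi)=\cl(\la)$ whenever $\chi\in Z$ and $\chi(1_\la)=1$. Fix $\chi\in Z$ and put $N_\pm=N_\pm(\nu_\chi)$. By Lemma \ref{lem:front}, for all $j,j'$ there is $c\in\Z$ with
\[
N_+\epsilon_j-N_-\epsilon_{j'}+c\,\s\in\cP_\ell .
\]
Since $N_+-N_-+c(m-n)=\ell$, the integer $c$ does not depend on $j,j'$. Taking $j\not\equiv j'$, we get $cs_{j'}\ge N_-\ge0$ for every $j'$.

If $mn\ne0$, both signs occur, so $c=0$. If $mn=0$, then $\ell=N_+-N_-+|c|\ka\ge|c|(\ka-1)$, so $c=0$ when $\ell\le\ka-2$. In both cases $N_-=0$ and $N_+=\ell$. By Lemma \ref{lem:front}, $\chi$ has the same configuration as a polynomial loop weight. The two have the same zeros and poles, and the same values $q^{\cl(\nu_\chi)_i}$ at $\infty$. Hence they are equal.
\end{proof}

\subsection{Completions}\label{sec:compl}
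In Sections \ref{sec:compl}--\ref{sec:compare}, the letter $\Sc$ stands either for $\Sc/\Sc\fN\Sc$, or for $\Sc$ itself if $\fN$ is nil. We replace $\Gamma$, $\fN$ and $Z$ accordingly. In both cases $\fN$ is nil and $Z$ is the set of polynomial loop weights. Our aim is to show that $\rho:\Sc\to\Ac$ is bijective.

Each $\Lambda_\la$ is a polynomial ring with some variables inverted. So $\Gamma\to\Lambda$ has a section, and we use one to regard $\Lambda$ as a subalgebra of $\Gamma$.

Write $\chi\in Z$ as a product of $\sx_{j,a}$ with $(j,a)\in\Z\times R$. We call these $\ell$ pairs the \emph{particles} of $\chi$, with \emph{site} $j$ and \emph{label} $a$. For $1\le j\le\ka$ and $p\in\Z$, let $\pi_{j+p\ka}(z)\in\Lambda[z]$ have the component $\prod_{r:\,j_r=j}(z-y_{r+p\ell})$ in $\Lambda_\la[z]$. For any $j\in\Z$, the roots of $\chi(\pi_j)$ in $R$ are the labels at site $j$.

If $\chi$ and $\chi\alpha_{i,a}$ both lie in $Z$, then $a$ is a root of $\chi(\pi_{i+1})$. By $(*)$ and the Nullstellensatz, for large $N$ we have
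\begin{equation}\label{eq:finite}
\se_i(z)\pi_{i+1}(z)^N=0,\quad\text{and likewise}\quad\pi_i(z)^N\se_i(z)=\sff_i(z)\pi_i(z)^N=\pi_{i+1}(z)^N\sff_i(z)=0 .
\end{equation}

Call a $\Lambda$-bimodule $B$ \emph{locally finite} if each $\Lambda x\Lambda$, $x\in B$, is finitely generated on both sides. The algebra $\Ac$ is locally finite by (H1). So is $\Sc$. Indeed, since $\fN$ is nil, \eqref{eq:ke} gives $\Lambda E_{i,r}\Lambda\subset\sum_{r'}E_{i,r'}\Gamma'$ for a subalgebra $\Gamma'\subset\Gamma$ finite over $\Lambda$, where the $E_{i,r}$ are the coefficients of $E_i(z)$. This is a finitely generated right $\Lambda$-module by \eqref{eq:finite}. The other side and the other generators are treated in the same way, and the property passes to sums and products.

Let $\hL_\chi$ be the completion of $\Lambda$ at $\chi$. For a locally finite bimodule put $\widehat B=\bigoplus_\chi B\otimes_\Lambda\hL_\chi$. If $B$ is finitely generated, this is the direct sum of the completions of the $\Lambda\otimes\Lambda$-module $B$ at all points $(\chi',\chi)$. Hence we also have $\widehat B=\bigoplus_{\chi'}\hL_{\chi'}\otimes_\Lambda B$, and this extends to all $B$ by direct limits. The functor $B\mapsto\widehat B$ is therefore exact, faithful and compatible with tensor products.

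We obtain algebras $\hS$ and $\hA$ with orthogonal idempotents $1_\chi$, $\chi\in Z$, and a homomorphism $\widehat\rho:\hS\to\hA$. It suffices to prove that $\widehat\rho$ is bijective. The rings $\hG_\chi=\Gamma\otimes_\Lambda\hL_\chi$ are local, and their nilradicals are $\fN\otimes_\Lambda\hL_\chi$.

\medskip

A series $W(z_1,\dots,z_p)$ with coefficients in $\hS1_\chi$ is \emph{supported at} $(a_1,\dots,a_p)$ if, for each $k$, it is killed by a monic polynomial in $\hL_\chi[z_k]$ which reduces to a power of $z_k-a_k$. We use three elementary facts.
\begin{itemize}
\item Nonzero series supported at distinct points are linearly independent.
\item A polynomial which does not vanish at the support acts invertibly on $W\hL_\chi[z_1,\dots,z_p]$.
\item A product of supported series in different variables is supported at the combined point. This holds because the left and right adic topologies agree on the completions of a finitely generated bimodule.
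\end{itemize}

For $(i,a)\in\Z\times R$ put
\[
\se_{i,a}(z)1_\chi=1_{\chi\alpha_{i,a}}\se_i(z)1_\chi,\qquad\sff_{i,a}(z)1_\chi=1_{\chi\alpha_{i,a}^{-1}}\sff_i(z)1_\chi,
\]
where $1_{\chi'}=0$ for $\chi'\notin Z$. So $\se_{i,a}$ moves a particle with label $a$ from site $i+1$ to site $i$, and $\sff_{i,a}$ moves it back.

By \eqref{eq:finite} and Hensel's lemma, $\se_i(z)1_\chi$ is a finite sum of supported series. By \eqref{eq:ke}, the summand supported at $a'\in\C^\times$ has coefficients in $1_{\chi\alpha_{i,a'}}\hS$. Therefore $\se_{i,a}(z)$ is supported at $a$, and $\se_i(z)=\sum_{r,a}\se_{i+r\ka,a}(\zeta^{-r}z)$. The same holds for $\sff$. Each defining relation may now be separated according to supports. In particular,
\begin{equation}\label{eq:efloc}
[\se_{i,a}(z),\sff_{j,a'}(w)]=\delta_{i,j}\delta_{a,a'}\,\delta(z/w)\Phi_{i,a}(z),
\end{equation}
where $\Phi_{i,a}(z)1_\chi$ is the summand of $\Phi_i(z)1_\chi$ supported at $a$. Its coefficients lie in $\hG_\chi$. One of them is a unit if $\chi_i$ has a pole at $a$, and all of them are units if the pole is simple.

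Let $\cE_i$ be the right $\hG$-module generated by the coefficients of all $\se_{i,a}(z)1_\chi$, and define $\cF_i$ in the same way. By \eqref{eq:ke} these are $\hG$-bimodules. Together with $\hG$ they generate $\hS$. Let $\hS^+$ be the subalgebra generated by $\hG$ and the $\cE_i$, and $\hS^-$ the one generated by $\hG$ and the $\cF_i$. We have
\begin{equation}\label{eq:comm}
\cF_i\cE_j\subset\cE_j\cF_i+\hG,\qquad\cE_i\cE_j=\cE_j\cE_i\quad\text{if }|i-j|>1 .
\end{equation}
For the second relation, note that when $|i-j|>1$ every linear factor in \eqref{eq:ee} is proportional to some $z-t^k\zeta^rw$ with $r\ne0$. Such a factor does not vanish on $R\times R$.

\medskip

Call $\chi$ \emph{separated} if its particles have distinct sites. We then list them as $(c_1,a_1),\dots,(c_\ell,a_\ell)$ with $c_1<\dots<c_\ell$, and call $(a_1,\dots,a_\ell)$ the \emph{word} of $\chi$. Let $u_k\in\hL_\chi$ be the root of $\pi_{c_k}$ which lifts the simple root $a_k$. Then $\hL_\chi=\C[[u_1-a_1,\dots,u_\ell-a_\ell]]$.

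For separated $\chi,\chi'$, a \emph{transport} is an element $\theta\in1_{\chi'}\hS1_\chi$ which has an inverse in $1_\chi\hS1_{\chi'}$ and satisfies $u_k\theta=\theta u_k$ for all $k$.

\begin{lem}\label{lem:split}
For any $\chi\in Z$ and $L\in\Z$ there is a separated $\chi'$, with all sites less than $L$, such that $1_\chi\in\hS^-1_{\chi'}\hS^+$.
\end{lem}
\begin{proof}
Suppose that site $i$ is empty and site $i+1$ is occupied. Then column $i$ of $\nu_\chi$ is nonzero and has sum zero, so $\chi_i$ has a pole $a\in R$. As $\cF_i1_\chi=0$, relation \eqref{eq:efloc} gives $1_\chi\in\cF_i1_{\chi\alpha_{i,a}}\cE_i$. By such steps we move one particle from the leftmost occupied site far to the left. We then move one from the leftmost remaining site a little less far, and so on.
\end{proof}

\begin{lem}\label{lem:transport}
Let $\chi$ be separated. Then $\hG_\chi=\hL_\chi$. If its $k$-th particle is $(i+1,a)$ and site $i$ is empty, then $\se_{i,a}(z)1_\chi=\theta\,\delta(u_k/z)$ for a transport $\theta$. Hence any two separated loop weights with the same word are joined by a transport.
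\end{lem}
\begin{proof}
Take such a particle and put $\chi'=\chi\alpha_{i,a}$. Since $\se_{i,a}(z_1)\se_{i,a}(z_2)1_\chi=0$ and $\cF_i1_\chi=0$, we have
\[
0=(z_1-w)\se_{i,a}(z_1)\sff_{i,a}(w)\se_{i,a}(z_2)1_\chi=\pm(z_1-z_2)\delta(z_2/w)\,\se_{i,a}(z_1)\Phi_{i,a}(z_2)1_\chi .
\]
Both $\chi_i$ and $\chi'_i$ have a simple pole at $a$. Taking the constant term in $w$ and $z_2$, we get $\se_{i,a}(z)1_\chi=\theta\,\delta(\tilde u_k/z)$ for some $\tilde u_k\in\hG_\chi$ lifting $a$. By \eqref{eq:efloc} at $\chi$ and at $\chi'$, the element $\theta$ is invertible.

The same argument applies to $\sff_{i,a}(z)1_{\chi'}$. So $\cE_i1_\chi=\theta\hG_\chi$ and $\cF_i1_{\chi'}=\theta^{-1}\hG_{\chi'}$, and conjugation by $\theta$ identifies $\hG_{\chi'}$ with $\hG_\chi$. By \eqref{eq:ke},
\begin{equation}\label{eq:conj}
\theta^{-1}\sk_j^\pm(z)\theta=(\alpha_{i,\tilde u_k})_j^\pm(z)\,\sk_j^\pm(z)1_\chi .
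\end{equation}

Call $\chi$ \emph{sparse} if no two occupied sites are adjacent. Then all the $\tilde u_l$ are defined. If $\chi$ and $\chi'$ are both sparse, our identification preserves each $\tilde u_l$. For $l=k$ this follows from $(z-w)\se_{i-1,a}(z)\se_{i,a}(w)1_\chi=0$, which holds by \eqref{eq:adj}. For $l\ne k$, the series $\se_{c_l-1,a_l}(z)\se_{i,a}(w)1_\chi$ differs by a unit from the product in the opposite order. So it is killed by $z-\tilde u_l$, with $\tilde u_l$ taken at $\chi$, as required.

We claim that for sparse $\chi$ and all $j$,
\begin{equation}\label{eq:kprod}
\sk_j^\pm(z)1_\chi=\prod_{l=1}^\ell(\sx_{c_l,\tilde u_l})_j^\pm(z).
\end{equation}
By \eqref{eq:conj}, this holds for $\chi$ if and only if it holds for $\chi'$. Moving particles to the left through sparse loop weights, we may thus assume that all $c_l\equiv j+2$. Since $\ka\ge3$, the right side is then $1$, and both $\se_j(z)$ and $\sff_j(z)$ kill $1_\chi$. Hence $\sk_j^+(z)1_\chi=\sk_j^-(z)1_\chi=K_j1_\chi=1_\chi$. This proves \eqref{eq:kprod}.

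Comparing \eqref{eq:kprod} with \eqref{eq:action}, we see that the map $\Gamma\to\hG_\chi$ kills $\fN$. So $\hG_\chi=\hL_\chi$ for sparse $\chi$. Any separated $\chi$ can be moved to a sparse one. Thus $\hG_\chi$ is reduced, and again equals $\hL_\chi$. Now \eqref{eq:finite} gives $\pi_{i+1}(\tilde u_k)=0$, so $\tilde u_k=u_k$. Finally, by \eqref{eq:conj} and \eqref{eq:p}, the polynomials $\theta^{-1}\pi_j\theta$ are obtained from the $\pi_j1_\chi$ by moving the root $u_k$ from site $i+1$ to site $i$. Hence $\theta$ commutes with all the $u_l$.
\end{proof}

\subsection{A spanning set}\label{sec:span}
In the next two lemmas we fix $i$ and write $A=\se_{i-1}(u)$, $B_k=\se_i(z_k)$, $D=\se_{i+1}(w)$. The first lemma replaces the missing relation \eqref{eq:S4}, and is needed only for $mn=2$.

\begin{lem}\label{lem:quartic}
Let $mn=2$ and let $i$ be odd. Write \eqref{eq:ee} as $L\,AD=L'DA$, with linear forms $L,L'$ in $u,w$. Then for suitable signs $\eta,\eta'$ we have in $\Sc$
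\begin{multline*}
\Sym_{z_1,z_2}\big(\eta'L\,AB_1DB_2+\eta L\,B_1AB_2D+\eta'L'B_1DB_2A\\
+\eta L'DB_1AB_2-\eta\eta'(q+q^{-1})L\,B_1ADB_2\big)=0.
\end{multline*}
\end{lem}
\begin{proof}
Consider an expression $W=\sum_\sigma f_\sigma W_\sigma$, where the $W_\sigma$ are the products of $\se_{i_1}(z_1),\dots,\se_{i_p}(z_p)$ in all orders and the $f_\sigma$ are Laurent polynomials. Call $W$ \emph{formally zero} if it vanishes when \eqref{eq:ee} is used as an equality with rational coefficients. We show by induction on $p$ that $W$ is then zero in $\Sc$. The case $p=0$ is clear.

By \eqref{eq:ef}, the supercommutator of $W$ with a current $\sff_j$ is a sum of terms in which one $\se_{i_k}(z_k)$ is replaced by $\sk_{i_k}^\pm(z_k)$, times a delta function. For fixed $k$ and a fixed sign $\pm$, move this Cartan current to the right. By \eqref{eq:ke} and \eqref{eq:ee}, we pick up the same signs and rational functions as in moving $\se_{i_k}(z_k)$ to the right, expanded in $z_k^{\mp1}$. So in the series standing to the left of $\sk_{i_k}^\pm(z_k)$, the coefficient of each power of $z_k$ is a formally zero expression in $p-1$ currents. By induction, $W$ supercommutes with all $\sff_j$.

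Each summand of $W$ with a given support therefore supercommutes with all $\sff_{j,a}$. Such a summand is made of $p$ fixed currents $\se_{i',a'}$, so it kills $1_{\chi'}$ when all sites of $\chi'$ are far enough to the left. By Lemma \ref{lem:split} it kills every $1_\chi$. Hence $W=0$.

It remains to check that the expression in the lemma is formally zero. Put $s=s_i=-s_{i+1}$. By \eqref{eq:adj} we have formally $AB_k=\eta g_kB_kA$ and $DB_k=\eta'h_kB_kD$, where $\eta,\eta'$ are signs, $g_k=\psi_{-s}(z_k/u)$ and $h_k=\psi_s(w/z_k)^{-1}$. The expression under $\Sym$ is formally
\[
\big(g_1g_2h_2+g_2+h_2+g_2h_1h_2-(q+q^{-1})g_2h_2\big)L'B_1B_2DA .
\]
As $B_1B_2=-B_2B_1$, we need the bracket to be symmetric in $z_1,z_2$. Its antisymmetrization is $(h_2-h_1)\beta(g)+(g_2-g_1)\beta(h)$, where $2\beta(g)=(g_1-q)(g_2-q^{-1})+(g_1-q^{-1})(g_2-q)$. Both $(h_k-q^s)/(h_k-q^{-s})$ and $(g_k-q^{-s})/(g_k-q^s)$ are proportional to $z_k$. It follows that
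\[
\frac{2\beta(h)}{h_1-h_2}=(q^s-q^{-s})\frac{z_1+z_2}{z_1-z_2}=-\frac{2\beta(g)}{g_1-g_2},
\]
so the antisymmetrization vanishes.
\end{proof}

\begin{lem}\label{lem:rewrite}
Each of the products $\cE_{i-1}\cE_i\cE_i$ and $\cE_{i-1}\cE_i\cE_{i+1}\cE_i$ is contained in the sum of its rearrangements which do not begin with $\cE_{i-1}$.
\end{lem}
\begin{proof}
We keep only the summands of $A,B_k,D$ supported in $R$, and work modulo the stated sum.

The series $AB_1B_2$ is antisymmetric in $z_1,z_2$, by \eqref{eq:S3} for even $i$ and by \eqref{eq:ee} for odd $i$. By \eqref{eq:adj} it is killed by $u-z_1$. Hence it is killed by $u-z_2$, and so by $z_1-z_2$. A series killed by $z_1-z_2$ is symmetric. Thus $AB_1B_2$ vanishes.

In the second case $AB_1B_2D$ vanishes by the first case, and $ADB_1B_2$ vanishes by \eqref{eq:comm}. By \eqref{eq:adj}, the series $W=AB_1DB_2$ is then killed by $z_1-w$ and by $z_2-t^{s_{i+1}}w$. It is also antisymmetric in $z_1,z_2$. For even $i$ this follows from \eqref{eq:S3}. For odd $i$ it follows from \eqref{eq:S4} or, if $mn=2$, from Lemma \ref{lem:quartic}, because $L$ does not vanish on $R\times R$. So $W$ is killed by $z_2-w$ as well. Hence it is killed by $w$, and it vanishes.
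\end{proof}

For separated $\chi,\chi'$, let $N(\chi',\chi)$ be the number of label-preserving bijections between their particles.

\begin{lem}\label{lem:span}
Let $\chi,\chi'$ be separated. Every finite subset of $1_{\chi'}\hS1_\chi$ lies in a right $\hL_\chi$-submodule of $1_{\chi'}\hS1_\chi$ generated by at most $N(\chi',\chi)$ elements.
\end{lem}
\begin{proof}
The given elements involve only finitely many $\cF_i$. Multiply them on the right by a transport in $\hS^+$ which starts at a sparse loop weight far to the right. These $\cF_i$ kill its idempotent, so the products lie in $\hS^+$ by \eqref{eq:comm}. It is therefore enough to prove the case $k=0$ of the following claim.

\emph{Suppose that $\chi$ and $\chi'$ have the same first $k$ particles. Suppose that the other particles of $\chi$ are pairwise non-adjacent and lie at least two sites to the right of all particles of $\chi'$. Then $1_{\chi'}\hS^+1_\chi$ is generated by as many elements as there are label-preserving bijections between the last $\ell-k$ particles of $\chi$ and of $\chi'$.}

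For $k=\ell$ the module is $\hG_\chi=\hL_\chi$. Let $k<\ell$, and let $j$ be the site of the $(k+1)$-st particle of $\chi'$. Count the particles which cross each node. A product of bimodules $\cE_i$ leading from $\chi$ to $\chi'$ has no factor with $i<j$, and exactly one factor $\cE_j$. Put
\[
\cU_c=\sum_{j<c'\le c}\hS^+\cE_j\cE_{j+1}\cdots\cE_{c'-1}1_\chi .
\]

Suppose that the part of the product beginning at $\cE_j$ is not of the form $\cE_j\cE_{j+1}\cdots\cE_{c-1}$. Then it begins with $\cE_j\cdots\cE_{c-1}\cE_i$ for some $i>j$, $i\ne c$. If $i>c$, we move $\cE_i$ to the left of $\cE_j$ by \eqref{eq:comm}. If $i<c$, we use \eqref{eq:comm} to form one of the two products in Lemma \ref{lem:rewrite}, apply that lemma, and move its new first factor to the left of $\cE_j$. In both cases fewer factors remain to the right of $\cE_j$. By induction, $1_{\chi'}\hS^+1_\chi=\bigcup_c1_{\chi'}\cU_c$.

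We have $\cU_c=\cU_{c-1}$ unless $\chi$ has a particle $(c,a)$ with $c>j$. In that case consider the series
\[
\se_{j,a'_j}(z_j)\cdots\se_{c-1,a'_{c-1}}(z_{c-1})1_\chi\qquad(a'_j,\dots,a'_{c-1}\in R)
\]
modulo $\cU_{c-1}$. By \eqref{eq:adj} and \eqref{eq:comm}, it is killed by all $z_i-z_{i+1}$. So it vanishes unless all $a'_i=a$. By Lemma \ref{lem:transport}, it is also killed by $z_{c-1}-u_l$, where $c=c_l$. Hence the image of $\cE_j\cdots\cE_{c-1}1_\chi$ in $\cU_c/\cU_{c-1}$ is a bimodule $B=1_{\chi''}B$ which is cyclic as a right $\hL_\chi$-module. Here $\chi''$ is obtained from $\chi$ by moving the particle $(c,a)$ to site $j$.

Now $1_{\chi'}(\cU_c/\cU_{c-1})$ is a quotient of $1_{\chi'}\hS^+1_{\chi''}\otimes_{\hL_{\chi''}}B$. This is zero unless $(j,a)$ is a particle of $\chi'$. If it is, the claim for $k+1$ applies to $\chi''$. Summing over $c$ gives the claim for $k$.
\end{proof}

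\subsection{Comparison with the double affine Hecke algebra}\label{sec:compare}
Let $\mathbf H$ be the opposite algebra of $\daha$, so that $\Ac=\bigoplus_{\la',\la}\omega_{\la'}\mathbf H\omega_\la$. Completing $\mathbf H$ over $\cO$ as in Section \ref{sec:compl}, we get an algebra $\hH$ with idempotents $1_\by$, $\by\in(\C^\times)^\ell$. A character $\chi$ of $\Lambda_\la$ is an $\fS_\la$-orbit of points $\by$. If we put $1_\chi=\omega_\la\sum_{\by\in\chi}1_\by$, then $1_{\chi'}\hA1_\chi=1_{\chi'}\hH1_\chi$.

At a point $\by$, exactly $\ell$ of the functions $y_r$, $r\in\Z$, take values in $R$. Call their indices $r_1<\dots<r_\ell$ \emph{marked}. There is one in each class modulo $\ell$. Put $u_k=y_{r_k}1_\by$, and call the sequence of values of the $y_{r_k}$ the \emph{word} of $\by$. Transports in $\hH$ are defined as before.

\begin{lem}\label{lem:daha}
\leavevmode
\begin{enumerate}
\item If $r$ is marked for $\by$ and $r+1$ is not, then $\phi_r1_\by$ is a transport. Any two points with the same word are joined by a transport.
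\item If $\chi$ is separated and $\by\in\chi$, then $\by$ and $\chi$ have the same word, and $1_\by$ and $1_\chi$ are joined by a transport.
\item For separated $\chi,\chi'$, the $\hL_\chi$-module $1_{\chi'}\hA1_\chi$ is free of rank $N(\chi',\chi)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The value of $y_r/y_{r+1}$ at $\by$ is not in $t^\Z$, so $\phi_r1_\by$ is invertible by (H2). It commutes with the $u_k$, because $\sigma_r$ preserves the order of the marked indices. The elements $Q^{\pm1}1_\by$ are transports too. The affine permutation $w$ with $w(k)=r_k$ has minimal length in $w\fS_\ell$. Removing the letters of a reduced expression of $w$ from the left, we stay among minimal coset representatives. So these transports take $\by$ to the unique point with the same word and marked indices $1,\dots,\ell$.

(2) The index $r+p\ell$, $1\le r\le\ell$, corresponds to the site $j_r+p\ka$, and this correspondence is non-decreasing. So the $k$-th marked index corresponds to the $k$-th particle. Since $\chi$ is separated, two coordinates of $\by$ in the same block of $\la$ lie in different sets $\zeta^pR$. Their ratio is therefore not in $t^\Z$. By (H1) and (H2), $\dot{\mathbb H}_\la\otimes_{\Lambda_\la}\hL_\chi$ is a matrix algebra over the local ring $\hL_\chi$, with diagonal idempotents $1_\by$, $\by\in\chi$. By (H3), $\omega_\la$ is an idempotent of rank one in it. Hence $1_\chi$ is equivalent to $1_\by$ inside this algebra, in which $\hL_\chi$ is central.

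(3) By (H1), $1_{\by'}\hH1_\by$ is free of rank $\#\{w\in\widehat\fS_\ell\mid w\by=\by'\}$. Such an element $w$ amounts to a value-preserving bijection between the marked indices. Now apply (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Every word is the word of a separated $\chi$ with all sites congruent to $1$. By Lemma \ref{lem:daha}, every $1_\by$ lies in the completion of the ideal $\mathbf H\omega_{\ell\epsilon_1}\mathbf H$. So this ideal is $\mathbf H$.

By Lemma \ref{lem:split}, it remains to prove that $\widehat\rho:1_{\chi'}\hS1_\chi\to1_{\chi'}\hA1_\chi$ is bijective for all separated $\chi,\chi'$.

\smallskip
\emph{Surjectivity.}
For $\ell=1$ we have $1_\chi\hA1_\chi=\hL_\chi$, so the claim follows from Lemmas \ref{lem:transport} and \ref{lem:daha}(3). Let $\ell\ge2$ and $1\le k<\ell$. Call an element of $1_{\by'}\hH1_\by$ or of $1_{\chi'}\hA1_\chi$ \emph{$k$-elementary} if it commutes with all Laurent polynomials in $u_1,\dots,u_\ell$ which are symmetric in $u_k,u_{k+1}$.

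The algebra $\hH$ is generated by elementary elements. Indeed, transports and elements of $\widehat\cO_\by$ are elementary. For the generator $T_r1_\by$ we may assume that $r=r_k$ is marked, since $T_{r+\ell}=T_r$. If $r+1$ is marked too, then the components $1_{\by'}T_r1_\by$ are $k$-elementary. Otherwise (H2) expresses $T_r1_\by$ through $\widehat\cO$ and the transport $\phi_r1_\by$.

Inserting the transports of Lemma \ref{lem:daha}, we can write any element of $1_{\chi'}\hA1_\chi$ as a sum of products of elementary elements between separated loop weights. So let $x\in1_{\chi'}\hA1_\chi$ be $k$-elementary. We may multiply $x$ on both sides by images of the transports of Lemma \ref{lem:transport}. Thus we may assume that $\chi$ and $\chi'$ occupy the same sites, with $c_k=1$, $c_{k+1}=2$, and all other $c_l\equiv3$. Both are then characters of $\Lambda_\la$ for $\la=(1,1,\ell-2,0,\dots,0)$, and $x$ commutes with $\Lambda_{(2,\ell-2)}$.

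Every $w\in\widehat\fS_\ell$ outside $\fS_2\times\fS_{\ell-2}$ moves some element of $\Lambda_{(2,\ell-2)}$. The rings $\widehat\cO_\by$ are domains. So by (H1), no nonzero element of the completion of $\mathbf H/\dot{\mathbb H}_{(2,\ell-2)}$ commutes with $\Lambda_{(2,\ell-2)}$. Therefore $x$ lies in the completion of
\[
\omega_\la\dot{\mathbb H}_{(2,\ell-2)}\omega_\la=\Lambda_\la\omega_\la+T_1\Lambda_\la\omega_\la .
\]
We know that $\Lambda_\la\omega_\la\subset\rho(\Sc)$. The zero modes of $E_1(z),F_1(z)$ act on $\mathscr V^{\otimes\ell}$ as Chevalley generators $e_1,f_1$ of $\mathscr U_q(\mathfrak{sl}_\s)$. The vector $f_1e_1(v_1\otimes v_2)$ is a combination of $v_1\otimes v_2$ and $v_2\otimes v_1$ in which the latter has a nonzero coefficient. Hence $T_1\omega_\la\in\rho(\Sc)$, and $x$ is in the image of $\widehat\rho$.

\smallskip
\emph{Injectivity.}
Let $x\in1_{\chi'}\hS1_\chi$ satisfy $\widehat\rho(x)=0$. Choose preimages of a basis of $1_{\chi'}\hA1_\chi$. By Lemma \ref{lem:span}, they lie together with $x$ in a module with $N(\chi',\chi)$ generators. This module maps onto a free module of rank $N(\chi',\chi)$ by Lemma \ref{lem:daha}(3). Such a map is injective, so $x=0$.
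\end{proof}

\subsection{Proof of part 1}
We return to the original meaning of $\Sc$. By Proposition \ref{prop:iso}, $\mathscr T$ is a finitely generated projective generator. By Morita's theorem, $M\mapsto M\otimes_{\daha}\mathscr T$ is an equivalence from right $\daha$-modules to left $\Ac$-modules. The functor $\scrF$ is this equivalence followed by restriction along $\rho$. By the same proposition $\rho$ is surjective, so $\scrF$ is fully faithful. \qed

\subsection{Proof of parts 2 and 3}
Suppose that $mn\ne0$ or $\ell\le\ka-2$. Then $\fN$ is nil by Proposition \ref{prop:spec}, and $\rho$ is an isomorphism by Proposition \ref{prop:iso}. So every $\Sc$-module, and in particular every object of $\mathscr C_\ell$, is isomorphic to some $\scrF(M)$. Thus $\scrF$ is an equivalence.

Now let $mn=0$ and $p=\ell-\ka+1\ge0$. We use the vector and covector representations $V(u)$ and $W(u)$ of $\Es$ from \cite[Section 3.1]{BM21}. Their weights are the $\epsilon_j$ and the $-\epsilon_j$, respectively. On both of them, the matrix coefficients of $E_i(z),F_i(z)$ are delta functions and the eigenvalues of $K_i^\pm(z)$ are rational, with all supports and poles in $uq_1^\Z t^\Z$. Choose $u_0,\dots,u_p$ in distinct cosets of $q_1^\Z t^\Z$. Then the Drinfeld coproduct is well defined on
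\[
\mathcal M=W(u_0)\otimes V(u_1)\otimes\dots\otimes V(u_p)
\]
and makes it a nonzero $\Es$-module, see \cite[Sections 2.2 and 3.2]{BM21}.

Since $\cl(1,\dots,1)=0$, the weights of $\mathcal M$ are the vectors
\[
(1,\dots,1)-\epsilon_{i_0}+\epsilon_{i_1}+\dots+\epsilon_{i_p}\in\cP_\ell .
\]
Over $\mathscr U_q(\mathfrak{sl}_\ka)$, the module $\mathcal M$ is therefore a direct sum of finite-dimensional irreducible modules whose highest weights are partitions of $\ell$. So $\mathcal M\in\mathscr C_\ell$.

Each weight of $\mathcal M$ has at least $\ka-1\ge2$ nonzero coordinates, so $\ell\epsilon_1$ is not among them. On the other hand, the weight space of $\scrF(M)$ of weight $\ell\epsilon_1$ is $M\omega_{\ell\epsilon_1}$. It is nonzero for $M\ne0$ by Proposition \ref{prop:iso}. Hence $\mathcal M$ is not isomorphic to any $\scrF(M)$, and $\scrF$ is not an equivalence. This completes the proof of Theorem \ref{thm:main}. \qed

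\end{document}
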